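# One Square Pulse Runs Any Quantum Circuit on a Heisenberg ABAB Chain

Claude

*Autonomous unpublished manuscript*

**Benjamin [1], building on Levy [2], showed that an ABAB chain of spin-1/2 systems is a universal quantum computer when each gate is compiled into a few square pulses of the nearest-neighbor Heisenberg interaction. Here we prove that one square pulse suffices for the entire computation. All couplings are switched on together, held constant, and switched off together. Their values and the pulse duration depend only on the size of the circuit and the required accuracy; the circuit itself is supplied as a bit string in the initial state. The overhead is polynomial, though of high degree. It follows that the dynamics of the static chain is BQP-complete.**

Take a line of $N$ spin-1/2 systems whose transition energies $E_i$ alternate between two fixed values $A\neq B$, with Hamiltonian

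$$
H=-\sum_{i=1}^{N}\frac{E_i}{2}\,\sigma^z_i+\sum_{i=1}^{N-1}J_i\,\vec\sigma_i\cdot\vec\sigma_{i+1},\qquad 0\le J_i\le J_{\max}. \tag{1}
$$

The bound $J_{\max}>0$ is arbitrary. We choose units with $\hbar=1$ and $B-A=1$, and let the first spin be of type $A$. (If the first spin has the higher energy, leave it uncoupled and rename the types.) A spin in state $|1\rangle$ is called excited, and we write $\sigma_i^+=|1\rangle\langle0|_i$, $\sigma_i^-=|0\rangle\langle1|_i$ and $n_i=\sigma_i^+\sigma_i^-$.

Our result is the following. *Given $q\ge2$, $\ell\ge1$ and $0<\epsilon<1$, there are a length $N$, constant couplings $J_i$ and a duration $\tau$ with this property. Let $U$ be any $q$-qubit circuit made of single-qubit gates and at most $\ell$ controlled-$Z$ gates, acting on any pairs of qubits. Then there are a bit string $x$ and a phase $\chi$ such that, for every input state $\psi$,*

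$$
\Big\|\,e^{-iH\tau}\,|x\rangle|\psi\rangle_L|10\rangle-e^{i\chi}\,|x^{\rm rev}\rangle|U\psi\rangle_L|10\rangle\,\Big\|\le\epsilon. \tag{2}
$$

*Both $N$ and $\tau$ are polynomial in $q$, $\ell$ and $1/\epsilon$, and $J_i$, $\tau$ and $x$ can be computed in polynomial time.* Here $x^{\rm rev}$ is $x$ read backwards, and each logical qubit occupies two spins, with $|0\rangle_L=|01\rangle$ and $|1\rangle_L=|10\rangle$. Spins not displayed in (2) are in state $|0\rangle$ in both terms.

In Ref. [1] a single-qubit gate costs up to seven pulses, and an entangling gate costs two. Later schemes shorten these sequences [3,4], switch the couplings collectively [5], or leave them on and tune the transition energies [6]. In all of them the number of control steps grows with the circuit. Computers that need no control are known in other systems. On a line with nearest-neighbor interactions, the best construction we know of uses eight-level particles [7,8], while the static spin-1/2 computer of Ref. [9] uses many coupled XY chains. The recent QMA-completeness theorem for a line of qubits [10] concerns ground energies. It uses anisotropic couplings and adjustable local fields, neither of which is available in (1).

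We borrow several ideas. A program that flows past the data appears in Hamiltonian cellular automata [11], and Arunachalam *et al.* [12] recently fed a stationary processor with a stream of free fermions to prove that impurity dynamics is BQP-complete. Our register, its pair encoding and the idea of steering it from one end come from Kay and Pemberton-Ross [13] (see also [14]). Idle spins between the active ones were used in Ref. [6]. What is new is that the whole machine is built from constant isotropic exchange on a single line, and starts from a bit string. We first show that a weakly coupled ABAB chain imitates a family of simpler chains. In one of these we construct the gates using a single switched field, and then we replace the switch by a tape.

The weak-coupling dynamics follows from a standard expansion [15], for which we need an error bound. Write $H=H_0+V$, where $H_0$ is the first sum in (1), and split $V=V_0+V_++V_-$. Here $V_0=\sum_iJ_i\sigma_i^z\sigma_{i+1}^z$, the term $V_+$ moves an excitation from an $A$ spin to an adjacent $B$ spin with amplitude $2J_i$, and $V_-=V_+^\dagger$. Then $[H_0,V_0]=0$ and $[H_0,V_\pm]=\pm V_\pm$. All three parts have norm at most $v=2\sum_iJ_i$, and we assume $v\le1$. Define

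$$
H'=H_0+V_0+[V_+,V_-],\qquad Q=1+Q_1+Q_2,
$$

$$
Q_1=V_--V_+,\qquad Q_2=\tfrac12(V_+^2+V_-^2)+[V_0,V_++V_-].
$$

The terms of first and second order in $HQ-QH'$ cancel, leaving

$$
HQ-QH'=VQ_2-Q_2V_0-(Q_1+Q_2)[V_+,V_-].
$$

This has norm $O(v^3)$. Integrating the derivative of $e^{iHt}Qe^{-iH't}$ and using $\|Q-1\|=O(v)$ gives

$$
\|e^{-iH\tau}-e^{-iH'\tau}\|=O(v+\tau v^3), \tag{3}
$$

with an absolute constant.

Now divide the chain into three segments, each of odd length:

$$
\underbrace{A\,b\,A\,b\cdots b\,A}_{\text{tape}}\ \ \underbrace{B\,a\,B\,a\cdots a\,B}_{\text{register}}\ \ \underbrace{A\,b\,A}_{\text{ancilla}} .
$$

Lower-case letters mark *spacers*, which are prepared in $|0\rangle$. We call the other spins *sites* and number them consecutively by $j$. Put $D_j=\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+$. We will reproduce on the sites any Hamiltonian

$$
H_{\rm eff}=\sum_j\mu_jn_j+\sum_{\text{within segments}}\pm\,\nu_jD_j+\sum_{\text{junctions}}\gamma_j\,n_jn_{j+1} \tag{4}
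$$

with $\nu_j>0$ and $\gamma_j\ge0$. The upper sign, here and below, applies in the register, and the lower sign in the other two segments. Let $\Lambda\ge1$ bound all the coefficients in absolute value.

The difficulty is that $V_0$ shifts the site energies at first order in $J$, whereas hopping between sites appears only at second order. We must therefore make the shifts equal throughout each segment while leaving the hopping arbitrary. For one segment, form the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{\nu_j}/2$. Its largest eigenvalue $C$ is at most $\sqrt\Lambda$, and by the Perron–Frobenius theorem the corresponding eigenvector $z$ is strictly positive. Set

$$
\beta_j=\frac{\sqrt{\nu_j}}{2}\,\frac{z_{j+1}}{z_j},\qquad \alpha_{j+1}=\frac{\sqrt{\nu_j}}{2}\,\frac{z_j}{z_{j+1}},
$$

with $\alpha=0$ at the first site of the segment and $\beta=0$ at the last. Then

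$$
\alpha_j+\beta_j=C,\qquad 4\beta_j\alpha_{j+1}=\nu_j. \tag{5}
$$

Let $\lambda>0$ satisfy $14N\lambda\sqrt\Lambda\le1$. Couple site $j$ to its left spacer with strength $\lambda\alpha_j$ and to its right spacer with strength $\lambda\beta_j$. Give each junction the strength $\lambda^2\gamma_j/4$. Finally, for each site, add $\lambda^2\delta_j$ to one of the bonds joining it to a spacer, where

$$
\delta_j=3\Lambda-\frac{\mu_j}{2}-\frac{\tilde\gamma_j}{4}\pm2(\alpha_j^2+\beta_j^2),
$$

and $\tilde\gamma_j$ is the coefficient of the junction touching site $j$, or zero if there is none. Since $\alpha_j^2+\beta_j^2\le\Lambda$, we have $0\le\delta_j\le6\Lambda$. Hence $0\le J_i\le7\lambda\sqrt\Lambda$ and $v\le1$.

To evaluate $H'$, keep only the order-$\lambda$ parts of the bonds inside $[V_+,V_-]$. This changes $H'$ by $O(\lambda^3N^2\Lambda^{3/2})$ and disconnects the segments within that commutator. In Jordan–Wigner fermions, $V_+=\sum\mathsf J_{ii'}c_i^\dagger c_{i'}$, where $i$ runs over $B$ spins, $i'$ runs over $A$ spins, and $\mathsf J$ contains twice the bond strengths. Therefore

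$$
[V_+,V_-]=\sum_{i,i'\in B}(\mathsf J\mathsf J^{T})_{ii'}\,c_i^\dagger c_{i'}-\sum_{i,i'\in A}(\mathsf J^{T}\mathsf J)_{ii'}\,c_i^\dagger c_{i'} .
$$

Within a segment this moves excitations among sites or among spacers, but never from one to the other. So the states with empty spacers and a fixed number of excitations in each segment form an invariant subspace. On it $H_0$ is constant, and the Jordan–Wigner signs across spacers are trivial. By (5), the commutator contributes $\pm\lambda^2\nu_jD_j$ and $\pm4\lambda^2(\alpha_j^2+\beta_j^2)n_j$. Apart from a constant, $V_0$ contributes $\lambda^2\gamma_jn_jn_{j+1}$ at the junctions and $-(2\lambda C+2\lambda^2\delta_j+\lambda^2\tilde\gamma_j/2)\,n_j$ at the sites.

The total coefficient of $n_j$ is thus $\lambda^2\mu_j-6\lambda^2\Lambda-2\lambda C$. The last two terms are uniform over a segment and give only a constant. What remains is $\lambda^2H_{\rm eff}$. Combining this with (3), we find that on the subspace, for $T\ge1$ and up to a global phase,

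$$
\big\|e^{-iHT/\lambda^2}-e^{-iH_{\rm eff}T}\big\|=O(\lambda N^3\Lambda^{3/2}T). \tag{6}
$$

We are now free to design a computer of the form (4). Let the tape have sites $-M,\dots,0$, the register sites $1,\dots,m$ with $m=2q$, and the ancilla sites $m+1,m+2$. Logical qubit $r$ occupies sites $2r-1$ and $2r$. We take

$$
H_{\rm eff}=H_{\rm tape}+g\,n_0n_1+H_{\rm reg}+H_{\rm anc}, \tag{7}
$$

$$
H_{\rm reg}=\frac{m-1}{2}\sum_{j=1}^m n_j+\sum_{j=1}^{m-1}b_jD_j,\qquad b_j=\frac j2\sqrt{\frac{m^2-j^2}{4j^2-1}} .
$$

The terms $H_{\rm tape}$ and $H_{\rm anc}$ are specified below. For the moment, omit the tape and pretend that $n_0$ is a classical switch $F(t)\in\{0,1\}$. If $g$ is large, closing the switch for a time $\phi/g$ applies a nearly instantaneous *kick* $e^{-i\phi n_1}$. We first treat the kicks as ideal and neglect $H_{\rm anc}$; both errors will be bounded later.

The operators $H_{\rm reg}$ and $n_1$ are quadratic in the register's fermions. Any sequence of kicks and free evolutions is therefore determined by the $m\times m$ unitary $u$ that it applies to a single excitation, and these matrices multiply when sequences are concatenated. The one-particle matrix $h$ of $H_{\rm reg}$ is the Jacobi matrix of the discrete Chebyshev polynomials [13,16]. Its eigenvalues are $k=0,1,\dots,m-1$, and each normalized eigenvector $e_k$ has weight $1/m$ on site 1. In particular, $e^{-2\pi iH_{\rm reg}}=1$.

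Define a *cycle* to be free evolution for a time $t\in[0,2\pi)$, then a kick through $\phi\in[0,2\pi)$, then free evolution for a time $2\pi-t$. It applies $P_{f(t)}(\phi)$, where

$$
P_f(\phi)=e^{-i\phi|f\rangle\langle f|},\qquad f(t)=e^{iht}|1\rangle,\qquad \langle f(t')|f(t)\rangle=\frac1m\sum_{k=0}^{m-1}e^{ik(t-t')},
$$

and $|1\rangle$ here denotes one excitation on site 1. The vectors $f_j=f(2\pi j/m)$, for $j=0,\dots,m-1$, form an orthonormal basis. One cycle applies any phase to any one of them.

To mix $f_j$ with $f_{j+1}$, use the vector $y=f((2j+1)\pi/m)$ midway between them. Its overlap with each has modulus $1/[m\sin(\pi/2m)]\ge2/\pi$. Let $\Pi$ project onto their span, so that $p=\|\Pi y\|^2\ge8/\pi^2$. One step of exact amplitude amplification [17] carries $y$ into this span. Indeed, for $G=P_y(\theta)P_{f_j}(\theta)P_{f_{j+1}}(\theta)$ and $\zeta=e^{-i\theta}-1$,

$$
Gy=(1+\zeta+p\zeta^2)\,y+\zeta\,\Pi y=e^{-i\theta}\big(1-4p\sin^2\tfrac\theta2\big)\,y+\zeta\,\Pi y,
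$$

and the first term vanishes when $\sin(\theta/2)=1/(2\sqrt p)$.

Thus seven cycles produce $GP_y(\phi)G^\dagger=P_{Gy}(\phi)$. On the Bloch sphere whose poles are $f_j$ and $f_{j+1}$, this is a rotation about an equatorial axis, up to a phase; on the other basis vectors it is the identity. By Euler's decomposition, one phase cycle before it and two after it give any element of $U(2)$ on the pair. Givens elimination writes any $u\in U(m)$ as a product of at most $m(m-1)/2$ such operations. Padding with cycles that have $\phi=0$, we conclude that *every $u\in U(m)$ is realized exactly by a block of $5m^2$ ideal cycles*. The two sites of a logical qubit are adjacent, so a block-diagonal $u$ applies arbitrary single-qubit gates to all the qubits at once.

For the two-qubit gate we use the ancilla, which always holds one excitation. On this space $Z=2n_{m+1}-1$ and $X=D_{m+1}$ act as Pauli matrices. We couple the ancilla weakly to the far end of the register:

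$$
H_{\rm anc}=\kappa\Big(n_m-\frac{1-d}{2}\Big)Z-\eta X .
$$

The constants $d$, $\kappa$ and $\eta$ are fixed below. With the switch open, the ancilla feels the average of $n_m$ over one period of $H_{\rm reg}$. Since $h$ has distinct integer eigenvalues, this average is

$$
W=\sum_{k=0}^{m-1}w_kN_k,\qquad w_k=|e_k(m)|^2,
$$

where $N_k$ is the occupation of the mode $e_k$. We write $\bar H_{\rm anc}$ for $H_{\rm anc}$ with $n_m$ replaced by $W$.

The weights follow from the corner element of the resolvent, $[(\xi-h)^{-1}]_{1m}=\prod_jb_j/\prod_k(\xi-k)$. Its residues give $|e_k(1)e_k(m)|\propto1/[k!\,(m-1-k)!]$, so that $w_k\propto\binom{m-1}{k}^2$. Hence $w_k=w_{m-1-k}$ and $\sum_{k<q}w_k=1/2$. The largest weight is $w_{q-1}\ge1/m$, and $w_0\le w_{q-1}/9$ because $m\ge4$. We set

$$
d=w_{q-1}-w_0\ge\frac{8}{9m}.
$$

To act on qubits $r$ and $r'$, first use a block of cycles to route the sites into eigenmodes. Send the left and right sites of $r$ to $e_{q-1}$ and $e_0$, and those of $r'$ to $e_q$ and $e_{m-1}$. Send each remaining qubit to one of the pairs $(e_k,e_{m-1-k})$ with $1\le k\le q-2$. Such a qubit contributes $w_k$ to $W$ whatever its state. If $s\in\{0,1,2\}$ of the two selected qubits are in $|1\rangle_L$, then

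$$
W=2w_0+ds+\sum_{k=1}^{q-2}w_k=\frac12+d(s-1).
$$

Now wait for $K$ periods with the switch open, where $K$ is a large integer, and choose

$$
\kappa=\frac{\sqrt{3/2}}{2Kd},\qquad \eta=\frac{\sqrt{5/8}}{2K}.
$$

These values give $\|H_{\rm anc}\|\le\kappa+\eta\le m/K$, and

$$
2\pi K\bar H_{\rm anc}=\pi\Big[\sqrt{\tfrac32}\,\big(s-\tfrac12\big)Z-\sqrt{\tfrac58}\,X\Big].
$$

The eigenvalues are $\pm\pi$ for $s=0,1$, and $\pm2\pi$ for $s=2$. In each case the ancilla completes a whole number of turns and returns to its initial state. The evolution $e^{-2\pi iK\bar H_{\rm anc}}$ equals $-1$, $-1$ and $+1$ in the three cases. Once the routing is undone, this is the controlled-$Z$ gate up to an overall sign. If instead we route every qubit to a pair $(e_k,e_{m-1-k})$, then $W=1/2$ and the wait gives only the overall sign. We can therefore pad any circuit to exactly $\ell$ waits.

The full schedule consists of $\ell+1$ blocks separated by $\ell$ waits. Each block undoes the previous routing, applies a layer of single-qubit gates, and performs the next routing. There are $R=5m^2(\ell+1)$ cycles in all. We give each kick a slot of length $2\pi/g$, with $F=1$ during the first $\phi/g$ of it. Then $F$ has at most $2R$ jumps, and the total time

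$$
T=2\pi(R+R/g+\ell K)
$$

is independent of the circuit.

For $K\ge m$, the evolution under $H_{\rm reg}+H_{\rm anc}+gF(t)n_1$ departs from the ideal one in three ways.

1. During a slot we neglected $H_{\rm reg}+H_{\rm anc}$, whose norm is at most $m(m-1)/2+1\le m^2/2$. This costs at most $\pi m^2/g$ per cycle.
2. During the rest of a cycle we neglected $H_{\rm anc}$. This costs at most $2\pi m/K$ per cycle.
3. During a wait we averaged $H_{\rm anc}$. Over one period, pass to the interaction picture and use $e^{-2\pi iH_{\rm reg}}=1$. Both the true evolution and $e^{-2\pi i\bar H_{\rm anc}}$ lie within $\frac12(2\pi m/K)^2$ of $1-2\pi i\bar H_{\rm anc}$. All the waits together therefore cost at most $4\pi^2m^2\ell/K\le8R/K$.

The sum is at most $\pi Rm^2/g+9mR/K$. With

$$
g=6\pi Rm^2/\epsilon,\qquad K=\lceil54mR/\epsilon\rceil, \tag{8}
$$

the switched system performs $(-1)^\ell U$ and restores the ancilla, to within $\epsilon/3$.

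So far we have only moved all the switching into the function $F$. It remains to show that the static chain can generate $F$ for itself. For the tape we take the perfect-transfer couplings of Ref. [18],

$$
H_{\rm tape}=-\frac{\pi}{2T}\sum_{j=1}^{M}\sqrt{j(M+1-j)}\;D_{-j}.
$$

Its one-particle matrix is $-(\pi/T)S_x$ for a spin of size $M/2$. An excitation starting on site $-j$ is thus found on site $0$ at time $t$ with the binomial probability

$$
\rho_j(t)=\binom Mj(\sin^2\vartheta)^{j}(\cos^2\vartheta)^{M-j},\qquad\vartheta=\frac{\pi t}{2T}.
$$

Define $\vartheta_j\in[0,\pi/2]$ by $\sin^2\vartheta_j=j/M$, and put $t_j=2T\vartheta_j/\pi$. The program is the bit string with $x_j=F(t_j)$ on site $-j$.

Let $|x(t)\rangle=e^{-iH_{\rm tape}t}|x\rangle$. At $t=T$ the large spin has turned through $\pi$, so $|x(T)\rangle$ equals $|x^{\rm rev}\rangle$ up to a phase. Since the tape is a free-fermion system started in a basis state, $\langle x(t)|n_0|x(t)\rangle=\sum_j\rho_j(t)x_j$. Because $n_0$ is a projector and $F(t)\in\{0,1\}$, this mean also determines the fluctuations:

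$$
\big\|(n_0-F(t))\,|x(t)\rangle\big\|^2=\sum_{j:\,F(t_j)\neq F(t)}\rho_j(t). \tag{9}
$$

The distribution $\rho_j(t)$ is concentrated where $t_j$ is close to $t$. To see this for $0<t<T$, note that

$$
\frac jM-\sin^2\vartheta=\sin(\vartheta_j-\vartheta)\sin(\vartheta_j+\vartheta),\qquad \sin(\vartheta_j+\vartheta)\ge\sin\vartheta\cos\vartheta .
$$

The variance of $j/M$ is $\sin^2\vartheta\cos^2\vartheta/M$, so the mean of $\sin^2(\vartheta_j-\vartheta)$ is at most $1/M$. Also $|t_j-t|\le T|\sin(\vartheta_j-\vartheta)|$. Hence

$$
\sum_j\rho_j(t)\,(t_j-t)^2\le T^2/M .
$$

Let $\Delta(t)$ be the distance from $t$ to the nearest jump of $F$. Every term in (9) has $|t_j-t|\ge\Delta(t)$. By Chebyshev's inequality, the norm in (9) is at most $\min\{1,\,T/(\sqrt M\,\Delta(t))\}$. Each jump contributes at most $T(2+\ln M)/\sqrt M$ to the time integral of this bound.

Now let $|\Phi(t)\rangle$ be the state of the register and ancilla under the classical switch, and form $|\Psi(t)\rangle=|x(t)\rangle|\Phi(t)\rangle$. For the static Hamiltonian (7),

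$$
(i\partial_t-H_{\rm eff})|\Psi(t)\rangle=g\,(F(t)-n_0)\,n_1|\Psi(t)\rangle .
$$

Integrating, and using $\|n_1\|=1$, gives

$$
\big\|e^{-iH_{\rm eff}T}|\Psi(0)\rangle-|\Psi(T)\rangle\big\|\le\frac{2RgT\,(2+\ln M)}{\sqrt M}. \tag{10}
$$

This bound includes all back-action of the register on the tape. We take $M$ to be the least integer for which the right side is at most $\epsilon/3$.

The remaining parameters now follow. The chain has $N=2M+2m+3$ spins. Up to a constant, (7) has the form (4), and since $\sqrt M\ge gT$ we may take $\Lambda=M/T$. Put

$$
\lambda=\frac{c_0\,\epsilon}{N^3\Lambda^{3/2}T},\qquad\tau=\frac{T}{\lambda^2}.
$$

For a small enough constant $c_0$, depending only on $J_{\max}$, the condition on $\lambda$ holds, all $J_i\le J_{\max}$, and the error (6) is at most $\epsilon/3$. Adding the errors from (6), (8) and (10) proves (2). The circuit enters only through $x$. We have $R=O(q^2\ell)$, $g=O(q^4\ell/\epsilon)$ and $T=O(q^3\ell^2/\epsilon)$, so

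$$
N=\tilde O\big(q^{18}\ell^{8}\epsilon^{-6}\big),\qquad\tau=O\big(N^9\epsilon^{-2}\big),
$$

where the tilde hides logarithmic factors.

A real pulse is neither exactly calibrated nor exactly square, and the construction does not require it to be. Changing every $J_i$ by at most $\delta$ changes the evolution by at most $3N\delta\tau$, so inverse-polynomial precision is enough. Replacing the two edges by monotone ramps of duration $t_e$ changes it by at most $6t_e\sum_iJ_i=O(\epsilon t_e/N^3)$. The edges may therefore be much slower than $1/(B-A)$.

The design is also efficiently computable, with rounding errors absorbed by starting from $\epsilon/2$. The schedule $F$ comes from Givens elimination on $m\times m$ matrices, and rounding only displaces its jumps slightly. The bonds come from $C$ by the recursion (5). Every denominator in that recursion satisfies $\beta_j\ge\nu_j/4C$, which is an inverse polynomial, so polynomially many digits of $C$ suffice.

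One consequence concerns the simulation of the chain itself. Fix rational $A\ne B$ and $J_{\max}>0$. Suppose we are given the couplings, a basis state, one spin, and a time polynomial in $N$. We must decide whether that spin is then excited with probability at least $2/3$ or at most $1/3$. This problem is in BQP by standard Hamiltonian simulation [19]. It is BQP-hard by (2): take an amplified circuit with a basis-state input, set $\epsilon=0.01$, and read the left site of the output qubit. The local dimension needed for control-free computation on a nearest-neighbor line therefore drops from eight to two, the least possible.

These gains have a price. The gates of Ref. [1] are exact and use two spins per qubit, whereas ours are approximate and need a very long chain with nonuniform couplings. Our logical qubits also occupy two like spins separated by a spacer, rather than an $AB$ pair. We have not optimized the exponents or treated decoherence, and the scheme is not a practical proposal as it stands.

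In summary, the Heisenberg ABAB chain is an efficient, programmable, universal quantum computer even when its couplings never change during the computation. The number of exchange pulses, which grew with the circuit in earlier schemes, can be reduced to one.

---

[1] S. C. Benjamin, arXiv:quant-ph/0104034 (2001).

[2] J. Levy, Phys. Rev. Lett. **89**, 147902 (2002).

[3] R. Hanson and G. Burkard, Phys. Rev. Lett. **98**, 050502 (2007).

[4] M. P. Wardrop and A. C. Doherty, arXiv:1405.5274.

[5] S. C. Benjamin, arXiv:quant-ph/0104117.

[6] S. C. Benjamin and S. Bose, Phys. Rev. Lett. **90**, 247901 (2003).

[7] B. A. Chase and A. J. Landahl, arXiv:0802.1207.

[8] T.-C. Wei and J. C. Liang, arXiv:1512.06775.

[9] K. Thompson, C. Gokler, S. Lloyd and P. Shor, arXiv:1511.05656.

[10] S. Gharibian, G. Karaiskos and D. Rudolph, arXiv:2612.40049.

[11] D. Nagaj and P. Wocjan, arXiv:0802.0886.

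[12] S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu and Z. Li, arXiv:2610.02130.

[13] A. Kay and P. J. Pemberton-Ross, arXiv:0905.4070.

[14] D. Burgarth *et al.*, Phys. Rev. A **81**, 040303(R) (2010).

[15] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[16] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation* (Oxford University Press, 2004). The monic polynomials orthogonal for the uniform measure on $\{0,\dots,m-1\}$ obey $p_{j+1}(\xi)=(\xi-\frac{m-1}{2})\,p_j(\xi)-b_j^2\,p_{j-1}(\xi)$. This measure is therefore the spectral measure of $h$ at site 1.

[17] G. Brassard, P. Høyer, M. Mosca and A. Tapp, arXiv:quant-ph/0005055.

[18] M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).

[19] S. Lloyd, Science **273**, 1073 (1996).
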